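\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Quantum groups via Hall algebras of complexes in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DHa}{\mathcal{DH}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
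\newcommand{\Res}{\operatorname{Res}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\longinto}{\lhook\joinrel\longrightarrow}

\begin{document}

\begin{abstract}
We obtain quantum groups from Hall algebras of $\Z_2$-graded complexes in homological dimension two. The quantum enveloping algebra of any symmetric Kac--Moody algebra, with parameter $q$ rather than $\sqrt q$, embeds in a quotient of the Hall algebra of complexes over the preprojective algebra over $\F_q$. In Dynkin type it is the whole quotient. For $\F_q[x,y]$ the same method gives the Heisenberg algebra of Grojnowski and Nakajima as a subquotient, a link proposed by Bridgeland.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
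Let $Q$ be a finite quiver without loops, let $\g$ be the derived Kac--Moody algebra of its underlying graph, and put $k=\F_q$ and $t=\sqrt q$. Ringel \cite{ringel} and Green \cite{green} found $\U_t(\n^+)$ inside the Hall algebra of representations of $Q$ over $k$. Bridgeland \cite{bridgeland} obtained all of $\U_t(\g)$ by passing to $\Z_2$-graded complexes and inverting the acyclic ones. For hereditary categories his algebra is now well understood: it is a Drinfeld double \cite{yanagida}, and it can be defined without projective objects \cite{gorsky,lupeng}.

In \cite[Section 1.4]{bridgeland} Bridgeland asked what the construction gives in global dimension at least two. He proposed the polynomial ring in two variables as a test case, in the hope of a connection with the work of Grojnowski \cite{grojnowski} and Nakajima \cite{nakajima} on Hilbert schemes. Geng and Peng \cite{gengpeng} showed that the ordinary Hall algebra still embeds in global dimension two. To our knowledge, however, the Hall algebras of complexes on the plane and over preprojective algebras have not been related to the Heisenberg and Kac--Moody algebras which this geometry suggests.

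There are two obstacles. Lusztig \cite{lusztig91,lusztig00} realized $\U(\n^+)$ by constructible functions on modules over the preprojective algebra, but his Serre relations hold only for Euler characteristics. Over a finite field they fail, for every value of the quantum parameter, already in type $A_2$. Secondly, $\Ext^2$ contributes to the even morphisms between $\Z_2$-graded complexes, and this adds new terms to the commutator $[E_i,F_i]$.

We show that the missing relations can nevertheless be imposed without any collapse. The algebras which appear are those of the \emph{hereditary} theory over the \emph{quadratic extension} $\F_{q^2}$.

\subsection{Main results}
Let $\Pi$ be the derived preprojective algebra of a finite quiver $Q$ over $k$. Its zeroth cohomology $\Pi^0$ is the usual preprojective algebra, and the two are quasi-isomorphic if $Q$ is connected and not Dynkin. Let $\DHa(\Pi)$ be the Hall algebra of $\Z_2$-graded complexes over $\Pi$ with finite-dimensional cohomology, twisted and localized as in \cite{bridgeland}. The definition is given in Section \ref{complexes}. Each vertex $i$ gives a simple module $S_i$ and a contractible complex $K_i$, with shifts $S_i^*$ and $K_i^*$. The reduced algebra $\DHa_\red(\Pi)$ is obtained by setting $[K_i]*[K_i^*]=1$.

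\begin{thm}\label{main}
Let $Q$ be a finite quiver without loops. There are a two-sided ideal $\JJ\subset\DHa_\red(\Pi)$ and an embedding of algebras
\[R\colon \U_q(\g)\longinto \DHa_\red(\Pi)/\JJ,\]
\[R(E_i)=\frac{[S_i]}{q^2-1},\qquad R(F_i)=\frac{-q\,[S_i^*]}{q^2-1},\qquad R(K_i)=[K_i].\]
If $Q$ is a Dynkin quiver then $R$ is an isomorphism, so that $\U_q(\g)$ is a quotient of the whole Hall algebra.
\end{thm}

For the quiver $A_1$, the even endomorphisms of $S$ form the ring $k[\omega]/(\omega^2)$, where $\omega$ spans $\Ext^2(S,S)$. If $X$ is the cone of $\omega$ then
\[[S]*[S^*]-[S^*]*[S]=q(q-1)\big([K^*]-[K]\big)+(q-1)\big([X^*]-[X]\big).\]
Modulo $\JJ$ the right side is $(q^2-1)([K^*]-[K])$, as if $k[\omega]/(\omega^2)$ were a field.

Now let $Q$ consist of one vertex and one loop, so that $\Pi\simeq k[x,y]$. For a square matrix $Y$, let $M_Y$ be the module on which $x$ acts by $0$ and $y$ acts by $Y$. We sum over these sheaves on the line $x=0$, and define elements $P_n^+\in\DHa(k[x,y])$ by
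\begin{equation}\label{vertex}
\exp\sum_{n\geq1}\frac{(-1)^{n-1}}{n}P_n^+z^n
=\sum_{l\geq0}\frac{t^{-l^2}z^l}{(q^2-1)(q^4-1)\cdots(q^{2l}-1)}\sum_{Y\in\End(k^l)}[M_Y].
\end{equation}
Let $P_n^-$ be the shift of $P_n^+$. Let $\Heis$ be the algebra with central invertible generators $K,K^*$ and further generators $p_n^\pm$ $(n\geq1)$, subject to
\begin{equation}\label{heis}
[p_m^+,p_n^+]=[p_m^-,p_n^-]=0,\qquad
[p_m^-,p_n^+]=\delta_{mn}\,n\,\frac{K^n-(K^*)^n}{q^{2n}-1}.
\end{equation}

\begin{thm}\label{plane}
The subalgebra of $\DHa(k[x,y])$ generated by $[K]^{\pm1}$, $[K^*]^{\pm1}$ and the $P_n^\pm$ has a surjective homomorphism to $\Heis$, given by
\[P_n^\pm\mapsto p_n^\pm,\qquad [K]\mapsto K,\qquad [K^*]\mapsto K^*.\]
\end{thm}

At $K=q^2$ and $K^*=1$ the last relation reads $[p_m^-,p_n^+]=n\delta_{mn}$. The subalgebra therefore acts irreducibly on the Fock space $\C[p_1^+,p_2^+,\dots]$, which Grojnowski and Nakajima identified with the cohomology of the Hilbert schemes of points in $\C^2$. The generators correspond too. In their theory, the exponential on the left of \eqref{vertex} is the operator which creates the classes of the symmetric powers of a curve \cite[Chapter 9]{lectures}.

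Our last result concerns the ordinary Hall algebra $\HH(\operatorname{mod}\Pi^0)$ of all finite-dimensional $\Pi^0$-modules.

\begin{thm}\label{positive}
Let $Q$ be a finite quiver without loops. There is a surjective homomorphism of algebras
$\HH(\operatorname{mod}\Pi^0)\to\U_q(\n^+)$ sending $[S_i]$ to $(q^2-1)E_i$.
\end{thm}

Thus every module determines an element of $\U_q(\n^+)$, and these elements multiply by counting extensions. This is a finite field counterpart of the multiplication formula of Geiss, Leclerc and Schr\"oer \cite{gls}.

The proofs have two steps. First, a Fourier transform identifies $\DHa(\Pi)$ with the Hall algebra of complexes of representations of $Q$ over the dual numbers $k[\eps]$. Fourier transforms of Hall algebras go back to \cite{lusztig91,sv}. Hausel, Letellier and Rodriguez Villegas \cite{hlrv} used this one to compare the numbers of representations on the two sides.

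Second, we regard $k[\eps]$ as a degeneration of $\F_{q^2}$. Given an $\ell$-adic sheaf over $\F_{q^2}$, we form its tensor induction and take nearby cycles along this degeneration. The result is a function on $k[\eps]$-points which depends \emph{additively} on the sheaf. Richarz's theorem \cite{richarz} on Braden's hyperbolic localization \cite{braden} makes these functions compatible with Hall products. The construction is a Galois twisted form of Verdier's specialization \cite{verdier}, and of the functor $\mu hom$ of Kashiwara and Schapira \cite{ks}; see \cite{saito} for the $\ell$-adic setting. At $q=1$, sheaves on quiver representations have been compared with preprojective geometry through characteristic cycles, for example in \cite{dengxu,fanglan}.

\subsection{Assumptions}
The characteristic of $k$ is arbitrary. Quivers are finite, may have oriented cycles, and may have loops unless we say otherwise. Counting requires finite morphism spaces, which is why we restrict to complexes with finite-dimensional cohomology. We represent them by complexes of projectives over the Koszul dual of $\Pi$. This dual is finite-dimensional, so Bridgeland's definition applies to it, once algebras with an odd part are allowed.

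\subsection{Further directions}
Our ideal $\JJ$ is defined by sheaves, and we do not know generators for it. It is natural to ask whether spherical twists preserve $\JJ$ and induce Lusztig's braid operators. In the case of the plane we obtain the Heisenberg algebra only as a quotient of a subalgebra. We do not construct an action of the whole of $\DHa(k[x,y])$ on the Hilbert schemes, and it would be interesting to know whether one exists.

\subsection*{Notation}
We write $k'=\F_{q^2}$, and $k'_m$ for its extension of degree $m$. The vertex set of $Q$ is $I$, and $\Z^I$ has standard basis $\alpha_i$. We fix a nontrivial additive character $\psi$ of $k$, a prime $\ell\nmid q$, and an isomorphism $\overline{\mathbb Q}_\ell\cong\C$.

\section{Background}
Here we collect the results that we shall quote.

\subsection{Quantum enveloping algebra}
The Euler form of $Q$ and its symmetrization are
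\[\langle\alpha,\beta\rangle=\sum_i\alpha(i)\beta(i)-\sum_{a\colon i\to j}\alpha(i)\beta(j),\qquad
(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle.\]
Suppose $Q$ has no loops, and put $a_{ij}=(\alpha_i,\alpha_j)$. For real $v>1$, let $\widetilde\U_v$ be generated by $E_i,F_i$ and commuting invertible elements $K_i,K_i^*$. The relations say that $K_iK_i^*$ is central, that
\[K_iE_j=v^{a_{ij}}E_jK_i,\qquad K_iF_j=v^{-a_{ij}}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^*}{v-v^{-1}},\]
and that the $E_i$, and likewise the $F_i$, satisfy the quantum Serre relations
\[\sum_{r+s=1-a_{ij}}(-1)^r\genfrac{[}{]}{0pt}{}{r+s}{r}_vE_i^rE_jE_i^s=0\qquad(i\neq j).\]
Then $\U_v(\g)=\widetilde\U_v/(K_iK_i^*-1)$. The algebra $\U_v(\n^+)$ is presented by the $E_i$ and their Serre relations.

\subsection{Hall algebra and Ringel's theorem}
The Hall algebra of a module category over a finite field has product
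\[[A]\diamond[C]=\sum_B\frac{|\Ext^1(A,C)_B|}{|\Hom(A,C)|}\,[B].\]
For representations of $Q$ over a field with $v^2$ elements, the twisted product is $[A]*[C]=v^{\langle\dim A,\dim C\rangle}[A]\diamond[C]$.

\begin{thm}[Ringel \cite{ringel}, Green \cite{green}]\label{rg}
If $Q$ has no loops, $E_i\mapsto[S_i]/(v^2-1)$ embeds $\U_v(\n^+)$ in the twisted Hall algebra. For a Dynkin quiver this map is an isomorphism.
\end{thm}

For $w=(i_1,\dots,i_n)$ let $f_w(B)$ count the composition series of $B$ with factors $S_{i_1},\dots,S_{i_n}$, read from the top. Riedtmann's formula \cite[Section 2.3]{bridgeland} gives
\begin{equation}\label{flags}
S_w:=[S_{i_1}]*\cdots*[S_{i_n}]=\lambda_w(v)\sum_B\frac{f_w(B)}{|\Aut B|}\,[B],
\end{equation}
where $\lambda_w(v)$ is $(v^2-1)^n$ times a power of $v$ depending only on $w$.

\subsection{Sheaves}\label{sheaves}
Let $X$ be a $k$-scheme of finite type. By a \emph{sheaf on $X$} we mean an object $\cF$ of $D^b_c(X_{k'},\overline{\mathbb Q}_\ell)$. Note the extension of scalars. Equivariant sheaves are those pulled back from the quotient stack. Write $K(X)$ for the Grothendieck group, $\chi^m_\cF$ for the trace function on $X(k'_m)$, and $\chi_\cF=\chi^1_\cF$.

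Let $\bv$ be the rank one sheaf on a point whose Frobenius eigenvalue is $q$. It makes $K(X)$ a $\Z[\bv^{\pm1}]$-module, and $\chi^m_{\bv\cF}=q^m\chi^m_\cF$. We use the following facts.

\begin{itemize}
\item[(a)] A class in $K(X)$ is zero if all its trace functions $\chi^m$ vanish \cite[Th\'eor\`eme 1.1.2]{laumon}.
\item[(b)] Over a henselian discrete valuation ring, the nearby cycle functor $\Psi$ preserves constructibility, and commutes with smooth pullback and with external products \cite[Section 4]{illusie}.
\item[(c)] Let $\Gm$ act on an affine scheme $Y$ of finite type over such a ring. Let $\iota\colon Y^+\to Y$ be the attractor, and $\pi\colon Y^+\to Y^0$ the limit map to the fixed locus. For an equivariant complex $\cG$ on the generic fibre, the natural map $\pi_!\iota^*\Psi\cG\to\Psi\pi_!\iota^*\cG$ is an isomorphism \cite[Corollary to Theorem B]{richarz}.
\end{itemize}

Statement (c) is proved in \cite{richarz} for torsion coefficients. The $\ell$-adic version follows by choosing equivariant lattices in the cohomology sheaves of $\cG$.

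\section{Hall algebras of complexes}\label{complexes}
In this section we define $\DHa(\Pi)$ and rewrite it in terms of the dual numbers.

\subsection{Categories of complexes}
Let $A$ be a finite-dimensional $\Z_2$-graded algebra over a field $\F$, with even orthogonal idempotents $e_i$ $(i\in I)$ summing to $1$. A \emph{graded space} is a finite-dimensional vector space $V=\bigoplus V_{i,p}$, where $i\in I$ and $p\in\Z_2$. Put
\[\Hom_A(V,W)=\bigoplus_{i,j}\Hom_\F(V_i,W_j)\otimes e_jAe_i.\]
This is graded by total parity, and we compose by $(f\otimes a)(g\otimes b)=fg\otimes ab$. Its elements are the maps between the projective modules $\bigoplus V_i\otimes e_iA$ and $\bigoplus W_i\otimes e_iA$.

An object of $\CC(A)$ is a pair $M=(V,\delta)$ with $\delta\in\End^1_A(V)$ and $\delta^2=0$. Maps from $(V,\delta)$ to $(W,\delta')$ have the differential $Df=\delta'f-(-1)^{|f|}f\delta$, and the morphisms of $\CC(A)$ are the closed even maps. Isomorphism classes of complexes on $V$ are thus orbits of the group $\End^0_A(V)^\times$.

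The shift $M^*$ is obtained by reversing the parity of $V$. The class of $M$ is $\hat M=\sum_i(\dim V_{i,0}-\dim V_{i,1})\alpha_i$. The complex $S_i$ has $V=V_{i,0}=\F$ and $\delta=0$. The complex $K_i$ has $V=V_{i,1}\oplus V_{i,0}=\F\oplus\F$, and $\delta$ is the identity $V_{i,1}\to V_{i,0}$. It is contractible.

\subsection{The algebras $Z$ and $T$}
Let $Z$ be the $k$-algebra whose basis consists of the $e_i$ and an odd element $a=e_jae_i$ for each arrow $a\colon i\to j$. All products of arrows are zero. For a field extension $\F$ we write $Z_\F=Z\otimes\F$. We regard $Z[\eps]=Z\otimes k[\eps]$ as a $k$-algebra, with $\eps$ even.

Let $T=Z\oplus N$, where $N$ has a basis of odd elements $\bar a=e_i\bar ae_j$ and even elements $\omega_i=e_i\omega_ie_i$. The only nonzero products of basis elements, other than those involving an $e_i$, are
\[a\bar a=\omega_j,\qquad\bar aa=-\omega_i\qquad(a\colon i\to j).\]
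For the quiver with one loop, $T$ is the exterior algebra on two generators.

Write a differential over $T$ as $\delta=d+\sum(x_a\otimes a+x_{\bar a}\otimes\bar a)+\sum h_i\otimes\omega_i$, and put $h=\sum h_i$. Then $\delta^2=0$ says that $d^2=0$, that $d$ anticommutes with all $x_a,x_{\bar a}$, and that
\[dh+hd+\sum_a(x_ax_{\bar a}-x_{\bar a}x_a)=0.\]
After changing the sign of the arrows on the odd part of $V$, this is precisely a finite-dimensional $\Z_2$-graded dg module over the derived preprojective algebra $\Pi$ of \cite{keller}. Moreover $\Hom_T(V,W)$ is the standard complex computing $\operatorname{RHom}_\Pi$. We therefore take $\CC(T)$ as our category of complexes over $\Pi$. Its objects with $V$ purely even are the finite-dimensional $\Pi^0$-modules. In the same way, the objects of $\CC(Z_\F)$ are $\Z_2$-graded complexes of representations of $Q$ over $\F$.

\subsection{Hall algebra}
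Suppose $\F$ has $v^2$ elements, and put
\[c_A(V,W)=\sum_{i,j,p}\dim V_{i,p}\cdot\dim W_{j,p}\cdot\dim e_jAe_i.\]
Let $\HH(A)$ have a basis indexed by the isomorphism classes in $\CC(A)$. For complexes $M_r=(V^r,\delta_r)$ define
\begin{equation}\label{product}
[M_1]*\cdots*[M_n]=v^{-\sum_{r<s}c_A(V^r,V^s)}\sum_\delta\,[V^1\oplus\cdots\oplus V^n,\delta].
\end{equation}
The sum is over differentials $\delta$ with diagonal blocks $\delta_r$ whose blocks $V^r\to V^s$ vanish for $r>s$. Every bracketing of the binary product gives this formula, so the product is associative. The algebra is graded by the dimension vector of $V$ in $\Z^I\times\Z^I$, and the shift is an automorphism of it.

For $n=2$ the sum is over the closed odd maps $M_1\to M_2$. The exact sequence
\[0\to\Hom_{\CC(A)}(M_1,M_2)\to\Hom^0_A(V^1,V^2)\to\{\text{closed odd maps}\}\to\Ext^1(M_1,M_2)\to0\]
shows that \eqref{product} is the Hall product of the exact category $\CC(A)$, twisted by a bilinear form. When $A$ is purely even it is exactly the product of \cite[Section 3.5]{bridgeland}.

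Write $c=c_Z$. Then $c_{Z[\eps]}=2c$ and $c_T(V,W)=c(V,W)+c(W,V)$.

Let $\HH^+(A)$ be the subalgebra spanned by complexes with $V$ purely even, and let $\HH^-(A)$ be its shift. Then $\HH^+(Z_\F)$ is the twisted Hall algebra of Theorem \ref{rg}. Also
\begin{equation}\label{heart}
\HH(\operatorname{mod}\Pi^0)\cong\HH^+(T),\qquad[M]\mapsto t^{-\sum_{a\colon i\to j}\dim M_i\dim M_j}\,[M].
\end{equation}
Both claims follow on noting that, for modules, the product $\diamond$ is the sum in \eqref{product} divided by $\prod_i|\Hom_\F(V^1_i,V^2_i)|$.

\subsection{Localization and reduction}

\begin{lemma}\label{K}
The products $[K_i]*[M]$ and $[M]*[K_i]$ equal $[K_i\oplus M]$ times powers of $v$ which depend only on the graded space of $M$. For $A=Z_\F$ these powers are $v^{\langle\alpha_i,\hat M\rangle}$ and $v^{-\langle\hat M,\alpha_i\rangle}$. For $A=Z[\eps]$ the same formulas hold with $v=q$.
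\end{lemma}

\begin{proof}
A closed map to or from $K_i$ has the form $Dg$. Conjugation by $1+g$ then splits the corresponding extension. A closed odd map $K_i\to M$ is freely determined by its component in $\Hom^1_A(S_i^*,M)$. Similarly, a closed odd map $M\to K_i$ is freely determined by its component in $\Hom_A^1(M,S_i)$. The exponents are therefore
\[2\dim\Hom^1_A(S_i^*,M)-c_A(K_i,M),\qquad2\dim\Hom^1_A(M,S_i)-c_A(M,K_i).\]
For $Z_\F$ these equal $\langle\alpha_i,\hat M\rangle$ and $-\langle\hat M,\alpha_i\rangle$. For $Z[\eps]$ they are doubled, and are exponents of $t$.
\end{proof}

The $[K_i]$ and $[K_i^*]$ thus commute with homogeneous elements up to nonzero scalars. Inverting them gives an algebra $\DHa(A)$, and we define
\[\DHa(\Pi)=\DHa(T).\]
For $A=Z_\F$ and $A=Z[\eps]$, the elements $[K_i]*[K_i^*]$ are central by Lemma \ref{K} and its shift. For $A=T$ they are central by Theorem \ref{fourier} below. Setting them equal to $1$ gives $\DHa_\red(A)$.

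\subsection{Hereditary case}
We need Bridgeland's theorem for $\CC(Z_\F)$. The argument is that of \cite[Section 4]{bridgeland}; compare also \cite{lupeng}.

\begin{lemma}\label{tri}
Over any field, each object of $\CC(Z_\F)$ is a direct sum of a complex $A\oplus B^*$ and copies of the $K_i$ and $K_i^*$, where $A,B$ are representations of $Q$. These data are unique up to isomorphism. For finite $\F$, multiplication gives a bijection
\[\HH^+(Z_\F)\otimes\HH^-(Z_\F)\otimes\C\big[[K_i]^{\pm1},[K_i^*]^{\pm1}\big]\lra\DHa(Z_\F).\]
\end{lemma}

\begin{proof}
Write $\delta=d+\sum x_a\otimes a$. If $d=0$ the complex has the form $A\oplus B^*$. Otherwise choose $u\in V_{i,p}$ with $du\neq0$. The elements $u\otimes e_i$ and $\delta(u\otimes e_i)$ are independent modulo the radical, so they generate a summand of the underlying projective module. This summand is a subcomplex isomorphic to $K_i$ or $K_i^*$, and it splits off as in Lemma \ref{K}. Existence follows by induction.

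The multiplicities of $K_i$ and $K_i^*$ are ranks of components of $d$. The representations $A,B$ are the cohomology of $d$, with the induced action of the $x_a$. These are isomorphism invariants, which proves uniqueness.

It follows that $\DHa(Z_\F)$ is free over the Laurent polynomial ring, with basis $[A\oplus B^*]$. Finally, $[A]*[B^*]$ is $[A\oplus B^*]$ plus terms whose cohomology has smaller dimension.
\end{proof}

\begin{lemma}\label{hered}
If $Q$ has no loops, there is an embedding $\widetilde\U_v\to\DHa(Z_\F)$ given by
\begin{equation}\label{gens}
E_i\mapsto\frac{[S_i]}{v^2-1},\qquad F_i\mapsto\frac{-v[S_i^*]}{v^2-1},\qquad K_i\mapsto[K_i],\qquad K_i^*\mapsto[K_i^*].
\end{equation}
For a Dynkin quiver it is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{product} we have $[S_i]*[S_j^*]=[S_i\oplus S_j^*]+\delta_{ij}(v^2-1)[K_i^*]$. Together with its shift, this gives the relation for $[E_i,F_j]$. The other relations come from Lemma \ref{K}, Theorem \ref{rg} and their shifts. The algebra $\widetilde\U_v$ is spanned by products of a monomial in the $E_i$, a monomial in the $F_i$, and a Laurent monomial in the $K_i,K_i^*$. Both assertions now follow from Theorem \ref{rg} and Lemma \ref{tri}.
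\end{proof}

\subsection{Fourier transform}
Let $\tr\colon T\to k$ send each $\omega_i$ to $1$ and the other basis elements to $0$. It satisfies $\tr(ab)=(-1)^{|a||b|}\tr(ba)$, and pairs $Z$ perfectly with $N$. Combine it with the matrix trace, taken with sign $(-1)^p$ on $V_{i,p}$, to obtain $\Tr\colon\End_T(V)\to k$. For $f,g$ of the same parity we have $\Tr(fg)=(-1)^{|f|}\Tr(gf)$. The form $\Tr(fg)$ pairs $\End^p_Z(V)$ perfectly with the space $\End^p_N(V)$ of maps with coefficients in $N$.

A differential over $Z[\eps]$ has the form $\delta+\eps y$, and one over $T$ has the form $\delta+\xi$. Here $\delta$ is a differential over $Z$, and $y\in\End^1_Z(V)$ and $\xi\in\End_N^1(V)$ are closed for the operator $D$ defined by $\delta$. In both cases the isomorphism classes are the $\End^0_Z(V)^\times$-orbits of pairs consisting of $\delta$ and a cohomology class. Put $b(V,W)=\dim\Hom^1_Z(V,W)$.

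\begin{thm}\label{fourier}
The formula
\[\mathsf F[\delta+\eps y]=t^{-b(V,V)}\sum_{D\xi=0}\psi(\Tr y\xi)\,[\delta+\xi]\]
defines an isomorphism of graded algebras $\HH(Z[\eps])\to\HH(T)$. It fixes $[K_i]$ and $[K_i^*]$, and so induces an isomorphism $\DHa(Z[\eps])\cong\DHa(\Pi)$.
\end{thm}

\begin{proof}
For even $g\in\End_Z(V)$ and even $\eta\in\End_N(V)$, and arbitrary odd $y,\xi$, we have
\[\Tr(Dg\cdot\xi)=-\Tr(g\cdot D\xi),\qquad\Tr(y\cdot D\eta)=\Tr(Dy\cdot\eta).\]
So on each side the closed odd elements are the annihilator of the exact ones on the other side. For fixed $\delta$ the two odd cohomology groups are therefore dual, and the formula is a nonzero multiple of the Fourier transform between them. It is equivariant for $\End^0_Z(V)^\times$. Hence $\mathsf F$ is well defined and bijective. We also see that the right side of the formula vanishes if $y$ is not closed, since $[\delta+\xi]$ depends only on the cohomology class of $\xi$.

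Now take complexes $\delta'+\eps y'$ and $\delta''+\eps y''$ on $V'$ and $V''$, and put $V=V'\oplus V''$. The transform of their product is
\[t^{-2c(V',V'')-b(V,V)}\sum_{s,u}\ \sum_{D\xi=0}\psi\big(\Tr(y'+y''+u)\xi\big)\,[\delta'+\delta''+s+\xi].\]
Here $s,u\in\Hom^1_Z(V',V'')$, the map $s$ is closed, and $y'+y''+u$ is closed for $\delta'+\delta''+s$. By the vanishing just noted, we may drop the last condition.

The sum over $u$ then gives a factor $q^{b(V',V'')}$ and forces the block $V''\to V'$ of $\xi$ to vanish. The remaining character depends only on the diagonal blocks of $\xi$. Thus we obtain the product of the two transforms, multiplied by $t$ to the power
\[b(V',V'')-b(V'',V')-c(V',V'')+c(V'',V').\]
This exponent is zero, because the form
\[c(V,W)-b(V,W)=\sum_i(\dim V_{i,0}-\dim V_{i,1})(\dim W_{i,0}-\dim W_{i,1})\]
is symmetric.

For $K_i$ and $K_i^*$ the closed $\xi$ are all exact. As in Lemma \ref{K}, they form a space of dimension $b(V,V)/2$. So these classes are fixed.
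\end{proof}

If $Q$ has no loops then $\mathsf F$ also fixes $[S_i]$ and $[S_i^*]$.

\section{Specialization}
In this section $X$ and $Y$ are affine $k$-schemes of finite type. To a sheaf $\cF$ on $X$ we attach a function $\Theta_\cF$ on the finite set $X(k[\eps])$.

\subsection{Degenerating $k'$ to the dual numbers}
Choose $\tau\in k'\setminus k$. Put $\mathcal O=k[[s]]$, $L=k(\!(s)\!)$ and $L'=k'(\!(s)\!)$, and consider the subring
\[B=\mathcal O\oplus\mathcal O\cdot s\tau\subset k'[[s]].\]
Then $B/sB=k[\eps]$, where $\eps$ is the class of $s\tau$, while $B[s^{-1}]=L'$.

Let $\widetilde X$ be the Weil restriction defined on $\mathcal O$-algebras $A$ by $\widetilde X(A)=X(A\otimes_{\mathcal O}B)$. It is affine and of finite type over $\mathcal O$, and $\widetilde X(k)=X(k[\eps])$. The functor $X\mapsto\widetilde X$ preserves fibre products and closed immersions. It also preserves smooth morphisms, by the infinitesimal criterion.

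Let $\rho\colon\widetilde X_{L'}\to X_{k'}$ be the tautological map, and let $\gamma$ be the Galois involution of $\widetilde X_{L'}$ over $\widetilde X_L$. The maps $\rho$ and $\rho\gamma$ identify $\widetilde X_{L'}$ with $(X\times X)_{L'}$. The tensor induction of a sheaf $\cF$ on $X$ is
\[\As(\cF)=\rho^*\cF\otimes\gamma^*\rho^*\cF.\]
Exchanging the factors, with the Koszul sign, gives an isomorphism $\gamma^*\As(\cF)\cong\As(\cF)$.

\subsection{The functions $\Theta_\cF$}
Fix a separable closure $\bar L$ of $L'$, and an element $\sigma\in\operatorname{Gal}(\bar L/L)$ inducing the geometric Frobenius of $\bar k/k$. It acts on $L'$ by $\gamma$. The exchange isomorphism therefore lets $\sigma$ act on the pullback of $\As(\cF)$ to $\widetilde X_{\bar L}$, and hence on its nearby cycles. These form a Weil complex on the special fibre, and we define
\[\Theta_\cF(z)=\sum_n(-1)^n\tr\big(\sigma,\,H^n(\Psi\As(\cF))_z\big),\qquad z\in X(k[\eps]).\]
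The isomorphisms in Section \ref{sheaves}(b) and (c) are natural base change and K\"unneth maps, so they commute with $\sigma$.

\begin{lemma}\label{theta}
The functions $\Theta_\cF$ have the following properties.
\begin{itemize}
\item[(i)] The assignment $\cF\mapsto\Theta_\cF$ induces an additive map on $K(X)$.
\item[(ii)] If $f\colon Y\to X$ is smooth then $\Theta_{f^*\cF}=\Theta_\cF\circ f$.
\item[(iii)] $\Theta_{\cF\boxtimes\cG}(z,z')=\Theta_\cF(z)\,\Theta_\cG(z')$.
\item[(iv)] If $X=\operatorname{Spec}k$ then $\Theta_\cF=\chi_\cF$.
\end{itemize}
In particular $\Theta_{\bv\cF}=q\,\Theta_\cF$, and $\Theta$ vanishes on any class whose trace functions all vanish.
\end{lemma}

\begin{proof}
For (i) we use the fact that an operator which interchanges two summands has trace zero on their sum. Let $0\to\cF'\to\cF\to\cF''\to0$ be an exact sequence of sheaves concentrated in degree $0$. Then $\As(\cF)$ has a $\sigma$-stable filtration with three graded pieces. The outer ones are $\As(\cF')$ and $\As(\cF'')$. The middle one is the sum of the two mixed tensor products, which $\sigma$ interchanges. Thus $\Theta_\cF=\Theta_{\cF'}+\Theta_{\cF''}$.

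For general $\cF$, the truncation filtration of $\As(\cF)$ is $\sigma$-stable, and
\[H^n\As(\cF)=\bigoplus_{i+j=n}\rho^*H^i\cF\otimes\gamma^*\rho^*H^j\cF.\]
The terms $(i,j)$ and $(j,i)$ are interchanged. On the term $(i,i)$, which lies in even degree, $\sigma$ acts by $(-1)^i$ times its action on $\As(H^i\cF)$. Hence $\Theta_\cF=\sum(-1)^i\Theta_{H^i\cF}$, which proves (i).

Parts (ii) and (iii) follow from Section \ref{sheaves}(b), since $\As$ commutes with pullback and with external products. In (iv) the stalk is $\cF\otimes\cF$. The element $\sigma$ acts by the signed exchange, composed with $\sigma^2$ on one factor. Its alternating trace is therefore that of $\sigma^2$ on $\cF$, and $\sigma^2$ induces the Frobenius of $k'$. The last sentence follows from (i), (iii), (iv) and Section \ref{sheaves}(a).
\end{proof}

\subsection{Group actions}
We regard $X(k)$ as a subset of both $X(k[\eps])$ and $X(k')$.

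\begin{lemma}\label{open}
Let a smooth affine group $G$ act on $X$, and trivially on $Y$. Let $\cF$ be an equivariant sheaf on $X\times Y$. Then $\Theta_\cF$ is invariant under $G(k[\eps])$. If the orbit map $G\to X$ of a point $x\in X(k)$ is smooth, then
\[\Theta_\cF(x,z)=\Theta_{\cF|_{\{x\}\times Y}}(z)\qquad\text{for all }z\in Y(k[\eps]).\]
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{theta}(ii) to the action and projection maps. For the second, the pullback of $\cF$ along $G\times Y\to X\times Y$ is isomorphic to the pullback of $\cF|_{\{x\}\times Y}$ along $G\times Y\to Y$. Both maps are smooth. Apply Lemma \ref{theta}(ii) and evaluate at $(1,z)$.
\end{proof}

\begin{lemma}\label{hyper}
Let $X$ be a closed $\Gm$-stable subscheme of a linear representation $E$ of $\Gm$. Put $X^+=X\cap E^{\geq0}$ and $X^0=X\cap E^0$, with inclusion $\iota\colon X^+\to X$ and projection $\pi\colon X^+\to X^0$. If $\cF$ is an equivariant sheaf on $X$ and $z\in X^0(k[\eps])$, then
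\[\sum_{y\in X^+(k[\eps]),\ \pi(y)=z}\Theta_\cF(y)=\Theta_{\pi_!\iota^*\cF}(z).\]
\end{lemma}

\begin{proof}
The group $\Gm$ acts linearly on $\widetilde E=E\otimes B$, with the same weights, and preserves the closed subscheme $\widetilde X$. The attractor and fixed locus of $\widetilde X$ are thus $\widetilde{X^+}$ and $\widetilde{X^0}$. The maps $\rho$ and $\rho\gamma$ are equivariant, so $\As(\cF)$ is equivariant. The K\"unneth formula gives $\tilde\pi_!\tilde\iota^*\As(\cF)\cong\As(\pi_!\iota^*\cF)$, compatibly with the exchange of factors. By Section \ref{sheaves}(c) we obtain an isomorphism of Weil complexes
\[\tilde\pi_!\tilde\iota^*\Psi\As(\cF)\cong\Psi\As(\pi_!\iota^*\cF).\]
The Grothendieck--Lefschetz trace formula now gives the result.
\end{proof}

\section{Two-dimensional case}
We now prove the theorems of the Introduction. By Theorem \ref{fourier} we may replace $T$ by $Z[\eps]$. Write
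\[\HH_\eps=\HH(Z[\eps]),\qquad\HH_m=\HH(Z_{k'_m}).\]
The parameter of $\HH_m$ is $v=q^m$.

\subsection{Restriction}
For a graded space $V$ over $k$, let $\CC_V\subset\End_Z^1(V)$ be the closed subscheme $\delta^2=0$. The smooth group $G_V=\End^0_Z(V)^\times$ acts on it. An equivariant sheaf $\cF$ on $\CC_V$ defines linear forms $\chi^m_\cF$ on $\HH_m$. By Lemma \ref{open} it also defines a linear form $\Theta_\cF$ on $\HH_\eps$. We take these forms to be zero in all other degrees.

The forms $\chi_\cF$ separate the elements of $\HH_1$. Indeed, let $\cF$ be the direct image with compact supports of the constant sheaf under the orbit map of $\delta\in\CC_V(k')$. Then $\chi_\cF$ is a nonzero multiple of the characteristic function of the class $[\delta]$.

Given $V=V^1\oplus\cdots\oplus V^n$, let $\Gm$ act on $V^r$ with weight $r$, and on $\CC_V$ by conjugation. The fixed locus is $\prod\CC_{V^r}$, and the attractor consists of the block triangular differentials in \eqref{product}. The sheaf $\Res\cF=\pi_!\iota^*\cF$ is equivariant for $\prod G_{V^r}$. Put $\nu=\sum_{r<s}c(V^r,V^s)$. The trace formula and Lemma \ref{hyper} give, respectively,
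\begin{align}
\chi^m_\cF([y_1]*\cdots*[y_n])&=q^{-m\nu}\,\chi^m_{\Res\cF}(y_1,\dots,y_n),&y_r&\in\CC_{V^r}(k'_m),\label{reschi}\\
\Theta_\cF([z_1]*\cdots*[z_n])&=q^{-\nu}\,\Theta_{\Res\cF}(z_1,\dots,z_n),&z_r&\in\CC_{V^r}(k[\eps]).\label{restheta}
\end{align}
Define a graded two-sided ideal
\[J=\{a\in\HH_\eps:\ \Theta_\cF(a'*a*a'')=0\text{ for all }a',a''\in\HH_\eps\text{ and all equivariant }\cF\}.\]
The ideal $\JJ$ of Theorem \ref{main} is the one generated by $\mathsf F(J)$.

\subsection{Commutation relations}
Until Section \ref{secplane} we assume that $Q$ has no loops. A \emph{word} is a sequence of the letters $S_i,S_i^*,K_i,K_i^*$. A word $w$ has a product $w_\eps\in\HH_\eps$ and products $w_m\in\HH_m$.

\begin{lemma}\label{words}
The following hold.
\begin{itemize}
\item[(i)] $\Theta_\cF(w_\eps)=\chi_\cF(w_1)$ for every word $w$ and every equivariant $\cF$.
\item[(ii)] Suppose finitely many $r_w\in\Z[v^{\pm1}]$ satisfy $\sum_wr_w(q^m)\,w_m=0$ for all $m\geq1$. Then $\sum_wr_w(q)\,w_\eps\in J$.
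\end{itemize}
\end{lemma}

\begin{proof}
Each letter has a smooth orbit map. For $S_i$ and $S_i^*$ the scheme $\CC_V$ is a point. For $K_i$ and $K_i^*$ it is the union of the two axes in a plane, and the orbit is one axis with the origin removed.

Let $w=(x_1,\dots,x_n)$ have total graded space $W$, and let $\cF$ be an equivariant sheaf on $\CC_{V'\oplus W\oplus V''}$. Form $\Res\cF$ for the decomposition into $n+2$ blocks, with exponent $\nu$. Let $\cF_w$ be $\bv^{-\nu}$ times its restriction to
\[\CC_{V'}\times\{(x_1,\dots,x_n)\}\times\CC_{V''}.\]
By \eqref{reschi}, \eqref{restheta} and Lemma \ref{open},
\[\chi^m_\cF([y']*w_m*[y''])=\chi^m_{\cF_w}(y',y''),\qquad
\Theta_\cF([z']*w_\eps*[z''])=\Theta_{\cF_w}(z',z'').\]
Taking $V'=V''=0$ and using Lemma \ref{theta}(iv) gives (i).

In (ii) we may assume that all the words have the same degree. The first identity shows that the class $\sum r_w(\bv)\cF_w\in K(\CC_{V'}\times\CC_{V''})$ has vanishing trace functions. By Lemma \ref{theta} we get $\sum r_w(q)\Theta_{\cF_w}=0$. The second identity then gives the claim, since $\cF$, $z'$ and $z''$ were arbitrary.
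\end{proof}

\subsection{Quantum enveloping algebras}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal M$ be the localization of $\HH_\eps/J$ at the $[K_i]$ and $[K_i^*]$. After the substitution \eqref{gens} and clearing of denominators, the defining relations of $\widetilde\U_v$ are combinations of words with coefficients in $\Z[v^{\pm1}]$. They hold in every $\HH_m$, as we saw in Lemma \ref{hered}. By Lemma \ref{words}(ii) they hold in $\HH_\eps/J$ at $v=q$. Thus \eqref{gens} defines a graded homomorphism
\[\widetilde R\colon\widetilde\U_q\lra\mathcal M.\]

Suppose $\widetilde R(u)=0$. Multiply $u$ by a sufficiently large monomial in the $K_i$ and $K_i^*$. It is then represented by a combination of words $\sum c_ww$ with $\sum c_ww_\eps\in J$. By Lemma \ref{words}(i), every $\chi_\cF$ vanishes on $\sum c_ww_1$, so this element is zero. Lemma \ref{hered} for the field $k'$ now gives $u=0$. Hence $\widetilde R$ is injective.

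The elements $K_iK_i^*$ are homogeneous central units with linearly independent degrees. On setting them equal to $1$, each of our two algebras becomes graded by cosets of the lattice these degrees span. Each original homogeneous component maps isomorphically onto the component of its coset. So $\widetilde R$ induces an injection of the reduced algebras. Composing with $\mathsf F$ gives the embedding $R$.

Now let $Q$ be Dynkin. By Lemma \ref{tri} and Gabriel's theorem, $G_V$ has finitely many geometric orbits $O$ on $\CC_V$, and each contains a $k$-point $x_O$. The stabilizers are unit groups of algebras, and so are connected. By Lang's theorem, $O(k'_m)$ is a single isomorphism class. Let $1_O$ be the constant sheaf on $O$, extended by zero, and define
\[\Phi\colon\HH_\eps\lra\HH_1,\qquad\Phi(a)=\sum_O\Theta_{1_O}(a)\,[x_O].\]

An equivariant sheaf $\cF$ has the same trace functions as $\bigoplus_O1_O\otimes\cF_{x_O}$. Lemma \ref{theta} therefore gives $\Theta_\cF=\chi_\cF\circ\Phi$. The same argument, with Lemma \ref{theta}(iii), gives $\Theta_\cG=\chi_\cG\circ(\Phi\otimes\Phi)$ for equivariant $\cG$ on $\CC_{V'}\times\CC_{V''}$. Taking $\cG=\Res\cF$ and comparing \eqref{reschi} with \eqref{restheta}, we find
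\[\chi_\cF(\Phi(a*a'))=\chi_\cF(\Phi(a)*\Phi(a'))\]
for all $\cF$. So $\Phi$ is a homomorphism.

Its kernel is the common kernel of the $\Theta_\cF$. Being an ideal, this kernel equals $J$. Thus $\Phi$ induces an injection $\mathcal M\to\DHa(Z_{k'})$. By Lemma \ref{words}(i), its composite with $\widetilde R$ is the isomorphism of Lemma \ref{hered}. It follows that $\widetilde R$, and hence $R$, is surjective.
\end{proof}

\subsection{An example}
Take the quiver $1\to2$. A row vector of length two over $k[\eps]$ is equivalent to $(0,0)$, $(\eps,0)$ or $(1,0)$. In this basis the products $S_2S_1S_1$, $S_1S_2S_1$ and $S_1S_1S_2$ are nonzero multiples of
\[(1,0,0),\qquad(1,\,q-1,\,q^2-q),\qquad(1,\,q^2-1,\,q^4-q^2).\]
These vectors are independent. So no Serre relation holds in $\HH(T)$, and a quotient is necessary in Theorem \ref{main}.

In dimension $(1,1)$ the scheme $\CC_V$ is a line. The function $\Theta$ of the constant sheaf is $1$, and that of the skyscraper sheaf is the characteristic function of $0\in k[\eps]$. Hence $[\eps]-[1]\in J$. Let $M,M'$ be the two indecomposable $\Pi^0$-modules of this dimension. Applying $\mathsf F$ gives
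\[[S_1\oplus S_2]\equiv[M]+[M']\pmod\JJ,\]
which has the form of the first case of the multiplication formula of \cite{gls}.

\subsection{The positive part}

\begin{proof}[Proof of Theorem \ref{positive}]
Identify $\U_q(\n^+)$ with the span of the $S_w$ in $\HH_1$. Define a bilinear form on $\HH^+(Z_{k'})$ by $\{[A],[B]\}=\delta_{AB}|\Aut A|$. It is positive definite on real combinations of classes, and so is nondegenerate on $\U_q(\n^+)$.

Let $\cL_w$ be the direct image of the constant sheaf on the variety of representations with a composition series of type $w$. Its trace functions are the $f_w$. By \eqref{flags} we have $\{S_w,-\}=\lambda_w(q)\chi_{\cL_w}$.

We claim that $\sum c_wS_w=0$ implies $\sum c_w\lambda_w(q)\Theta_{\cL_w}=0$. By Theorem \ref{rg} it is enough to treat a Serre relation multiplied on both sides by monomials. Such a relation has coefficients $c_w(v)\in\Z[v^{\pm1}]$ and holds over every $k'_m$. By \eqref{flags}, the class $\sum c_w(\bv)\lambda_w(\bv)\cL_w$ has vanishing trace functions. The claim follows from Lemma \ref{theta}.

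Hence for $a\in\HH^+(Z[\eps])$ there is a unique $\Phi^+(a)\in\U_q(\n^+)$ such that
\[\chi_{\cL_w}(\Phi^+(a))=\Theta_{\cL_w}(a)\quad\text{for all }w.\]
By Lusztig's restriction formula \cite[Section 9.2]{lusztigbook}, the class of $\Res\cL_w$ is a $\Z[\bv^{\pm1}]$-combination of classes $\cL_{w'}\boxtimes\cL_{w''}$. Indeed, a composition series of an extension induces series on the subobject and the quotient, and a shuffle of their types. The fibres of this assignment are affine spaces whose dimension depends only on the shuffle.

Lemma \ref{theta} now gives $\Theta_{\Res\cL_w}=\chi_{\Res\cL_w}\circ(\Phi^+\otimes\Phi^+)$. By \eqref{reschi} and \eqref{restheta}, the map $\Phi^+$ is multiplicative. It fixes each $[S_i]$, and is therefore surjective. It remains to compose with \eqref{heart} and $\mathsf F^{-1}$.
\end{proof}

\subsection{The Heisenberg algebra}\label{secplane}
Finally let $Q$ have one vertex and one loop $a$. Its Euler form vanishes. By Lemma \ref{K}, the elements $[K]$ and $[K^*]$ are central in $\HH_1$ and $\HH_\eps$, and they multiply by direct sum. Put $u=q^2$ and $(u)_l=\prod_{j=1}^l(u^j-1)$. In either algebra define
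\[\Gamma^+(z)=\sum_{l\geq0}\frac{[S^{\oplus l}]}{(u)_l}z^l,\qquad
\Gamma^-(z)=\sum_{l\geq0}\frac{[(S^*)^{\oplus l}]}{(u)_l}z^l.\]
The next lemma is a form of the known description of the double of the classical Hall algebra; compare \cite{kapranov}.

\begin{lemma}\label{line}
There is an embedding $\Heis\to\DHa(Z_{k'})$ which sends $K,K^*$ to $[K],[K^*]$, and sends $\exp\sum_n(-1)^{n-1}p_n^\pm z^n/n$ to $\Gamma^\pm(z)$.
\end{lemma}

\begin{proof}
The $[S^{\oplus l}]$ with $l\geq1$ commute and are algebraically independent \cite[II.2]{macdonald}. The product $[S^{\oplus l}]*[(S^*)^{\oplus m}]$ is a sum over all $m\times l$ matrices. A matrix of rank $r$ contributes $[K^*]^r*[S^{\oplus(l-r)}\oplus(S^*)^{\oplus(m-r)}]$, and the number of such matrices is
\[\frac{u^{r(r-1)/2}\,(u)_l\,(u)_m}{(u)_r\,(u)_{l-r}\,(u)_{m-r}}.\]
For the opposite product, $K^*$ is replaced by $K$. Hence
\[\Gamma^+(z)\Gamma^-(w)=\phi([K^*]zw)\,\Xi,\qquad\Gamma^-(w)\Gamma^+(z)=\phi([K]zw)\,\Xi\]
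for the same series $\Xi$, where $\phi(y)=\sum_ru^{r(r-1)/2}y^r/(u)_r$.

The identity $(1-y)\phi(uy)=\phi(y)$ gives $\log\phi(y)=\sum_{n\geq1}y^n/(n(u^n-1))$. So conjugation by $\Gamma^-(w)$ adds a central series to $\log\Gamma^+(z)$, and therefore
\[[\log\Gamma^-(w),\log\Gamma^+(z)]=\sum_{n\geq1}\frac{[K]^n-[K^*]^n}{n(u^n-1)}(zw)^n.\]
This is \eqref{heis}. Injectivity follows from Lemma \ref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We have $\mathsf F[S^{\oplus l}]=t^{-l^2}\sum_Y[M_Y]$, and similarly for the shift. Thus $\mathsf F$ takes $\Gamma^+$ to the series \eqref{vertex}, and $\Gamma^-$ to its shift. Consider words in the letters $S^{\oplus l}$, $(S^*)^{\oplus l}$, $K$ and $K^*$. By Lemma \ref{line}, and after clearing powers of $[K]$ and $[K^*]$, it suffices to prove that
\begin{equation}\label{goal}
\sum c_ww_\eps=0\quad\Longrightarrow\quad\sum c_ww_1=0.
\end{equation}

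The letters no longer all have open orbits, so we use an extra symmetry. Let $\Gm$ act on $Z$ by $a\mapsto\lambda^{-1}a$. This scales the operator $x$ in $\delta=d+x\otimes a$. Let $\cF$ be a sheaf on $\CC_V$ which is equivariant for $G_V\rtimes\Gm$. Let $w=(x_1,\dots,x_n)$ be a word with total space $V=\bigoplus V^r$.

The sheaf $\Res\cF$ on $\prod\CC_{V^r}$ is equivariant for the diagonal scaling action. The attractor of this action equals its fixed locus $X^0=\{x=0\}$. Lemma \ref{hyper} shows that $\Theta_{\Res\cF}$ agrees on $X^0(k[\eps])$ with the function attached to $(\Res\cF)|_{X^0}$.

The scheme $X^0$ is a product of points and of pairs of axes. The point $(x_1,\dots,x_n)\in X^0(k)$ has a smooth orbit map under the group of graded linear automorphisms of the $V^r$. Lemmas \ref{open} and \ref{theta}(iv), with \eqref{reschi} and \eqref{restheta}, therefore give
\[\Theta_\cF(w_\eps)=\chi_\cF(w_1).\]

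Assume the left side of \eqref{goal}. Then $\chi_\cF(\sum c_ww_1)=0$ for all such $\cF$. Take for $\cF$ the direct images of the constant sheaf under the orbit maps of $G_V\rtimes\Gm$. We find that the coefficients of $\sum c_ww_1$ sum to zero over each $(k')^\times$-orbit of isomorphism classes. But $(k')^\times$ acts on $\HH_1$ by algebra automorphisms which fix the letters, so the coefficients are constant on each orbit. They therefore vanish, which proves \eqref{goal}.
\end{proof}

\end{document}
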